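\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sbe}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Unitary and symplectic Grassmannians]{The generating rank of the unitary and symplectic Grassmannians over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generating rank of the Grassmannian of totally isotropic $k$-spaces for $\SU_{2n}(\FF_4)$ and for $\Sp_{2n}(\FF)$ in characteristic $2$, the cases left open by Blok and Cooperstein. For $k<n$ the unitary rank is $\sum_j\binom{2n}{k-3j}$, and the symplectic rank over a perfect field other than $\FF_2$ is $\binom{2n+1}{k}$. We also treat $\FF_2$ and imperfect fields. For $k=n$ we prove that the two dual polar spaces with three points per line have generating ranks $(4^n+2)/3$ and $(2^n+1)(2^{n-1}+1)/3$.
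\end{abstract}
\maketitle

\noindent Keywords: unitary group, symplectic group, Grassmannian, dual polar space, generating rank, embedding.\\
AMS subject classification: Primary 51A50; Secondary 51A45.

\section{Introduction}

The size of a generating set of a point-line geometry bounds the dimension of each of its projective embeddings. When the bound is attained, one obtains both a smallest generating set and a largest embedding.

Blok and Cooperstein~\cite{BC} showed that the $k$-Grassmannian of the polar space of $\SU_{2n}(\FF)$ has generating rank $\binom{2n}{k}$ if $\FF\ne\FF_4$ or $k=1$. Cardinali, Giuzzi and Pasini~\cite{CGP} extended this to Hermitian forms of any finite dimension, for $k$ below the Witt index and with the same exception. For $\Sp_{2n}(\FF)$ the rank is $\binom{2n}{k}-\binom{2n}{k-2}$ in characteristic different from $2$ \cite{Bl,BC}. The same formula holds for $k=n$ over every field other than $\FF_2$ \cite{DP}.

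Much less was known in the excluded cases; see the survey in \cite[\S1.2.1]{CGP}. For the symplectic Grassmannians in characteristic $2$ with $1<k<n$, the rank was known for $k=2$ over $\FF_2$, $\FF_4$ and $\FF_8$ \cite{Co98,CGP}. For the unitary dual polar space over $\FF_4$ and the symplectic one over $\FF_2$, the dimension of the universal embedding was found by Li~\cite{Li1,Li2} and, in the symplectic case, also by Blokhuis and Brouwer~\cite{BB}. Li's unitary theorem is quoted in \cite{BC} as giving the generating rank, but it concerns embeddings only. That the generating rank has the same value was known for $n\le3$ in the unitary case and $n\le5$ in the symplectic case \cite{Co01,Co97}.

Here we settle all the excluded cases.

\begin{theorem}\label{thm:U}
Consider a non-degenerate Hermitian form of dimension $N$ over $\FF_4$, and let $n=\lfloor N/2\rfloor$. The $k$-Grassmannian of its polar space has generating rank
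\begin{itemize}
\item[(a)] $\sum_{j\ge0}\binom{N}{k-3j}$ if $1\le k<n$;
\item[(b)] $(4^n+2)/3$ if $k=n$ and $N=2n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:S}
Let $\FF$ have characteristic $2$. The $k$-Grassmannian of the polar space of $\Sp_{2n}(\FF)$ has generating rank
\begin{itemize}
\item[(a)] $\sum_{j\ge0}\binom{2n+1}{k-3j}$ if $\FF=\FF_2$ and $1\le k<n$;
\item[(b)] $(2^n+1)(2^{n-1}+1)/3$ if $\FF=\FF_2$ and $k=n$;
\item[(c)] the coefficient of $x^k$ in $(1+x)^{2n+2^d}(1-x^2)^{-d}$ if $\FF\ne\FF_2$, $[\FF:\FF^2]=2^d$ and $1\le k<n$.
\end{itemize}
If $[\FF:\FF^2]$ is infinite and $1\le k<n$, there is no finite generating set.
\end{theorem}

Together with the results quoted above, these theorems give the generating rank for $\SU_{2n}(\FF)$ and $\Sp_{2n}(\FF)$ for every $k$ and every field. Each finite value is the dimension of an embedding. In particular, the formula $\binom{2n}{k}$ survives over $\FF_4$ only for $k\le2$.

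On the way to Theorem~\ref{thm:S}(c) we treat the parabolic quadric over the same fields. For $k<n$ its $k$-Grassmannian has generating rank equal to the coefficient of $x^k$ in $(1+x)^{2n+1}(1-x^2)^{-d}$. For $k=2$ this is the dimension of the universal embedding, recently found by Pasini~\cite{Pa}. For perfect $\FF\ne\FF_2$ it is the dimension of the Weyl embedding. A universal embedding exists by \cite{KS}, so the Weyl embedding is then universal for every $k<n$, as was known for $k\le3$ \cite{CP1}.

Section~\ref{sec:prelim} introduces coordinates in which there are many isotropic vectors of weight two. Section~\ref{sec:emb} gives the lower bounds for $k<n$, and Section~\ref{sec:ext} contains the inductive tools. In Section~\ref{sec:gen} we first generate the subspaces spanned by vectors of weight two and then count what remains. Section~\ref{sec:dual} does the same for $k=n$, after one point of the polar space has been set aside.

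\section{Preliminaries}\label{sec:prelim}

\subsection*{Generating sets}
A \emph{subspace} of a point-line geometry is a set of points containing every line that it meets twice. A \emph{hyperplane} is a proper subspace meeting all lines. The \emph{generating rank} is the least size of a set lying in no proper subspace. We use the following standard fact (see \cite{CS} and \cite[\S2.1]{CGP}).
\begin{itemize}
\item[(H)] In a non-degenerate polar space of rank at least $2$ with at least three points per line, every hyperplane is a maximal subspace.
\end{itemize}

\subsection*{Polar Grassmannians}
Consider a polar space of rank $n$ embedded in a vector space $V$. A \emph{$k$-space} is a singular subspace of vector dimension $k$, and these are the points of $\Gamma_k$. For $k<n$, a line of $\Gamma_k$ consists of the $k$-spaces between a $(k-1)$-space and a $(k+1)$-space. A line of $\Gamma_n$ consists of the $n$-spaces on an $(n-1)$-space. We put $\Gamma_0=\{0\}$ and write $\Gamma_k(W)$ for the $k$-spaces in $W\le V$. A vector also denotes the point it spans.

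Let $S$ be a subspace of $\Gamma_k$ and $M$ an $l$-space, $l\le k$. Then
$$S_M=\{X/M\mid M\sbe X\in S\}$$
is a subspace of $\Gamma_{k-l}(M^\perp/M)$. Following \cite{BP}, we call $M$ \emph{full} if $S_M$ is the whole of this geometry.

\subsection*{Two models}
Let $I$ be a set of $N$ coordinates, usually $\{1,\dots,N\}$, with unit vectors $u_i$. We define $V=V(I)$, a form $\beta$, a polar space $\Pi=\Pi(I)$ and a number $\rho$ in two cases.
\begin{itemize}
\item[(U)] $\FF=\FF_4=\{0,1,\omega,\omega^2\}$, $V=\FF^I$ and $\beta(v,w)=\sum v_i\bar w_i$. Here $\Pi$ is the Hermitian polar space and $\rho=2$.
\item[(S)] $\FF$ has characteristic $2$, $N$ is odd, $V=\{v\in\FF^I\mid\sum v_i=0\}$ and $\beta(v,w)=\sum v_iw_i$. This form is symplectic and is the polarization of $q(v)=\sum_{i<j}v_iv_j$. Put $E=\FF^2$. For an $E$-subspace $A$ with $E\sbe A\sbe\FF$, let $\Pi_A$ consist of the points $v$ with $q(v)\in A$. Here $\Pi=\Pi_E$ and $\rho=3$.
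\end{itemize}
Each $\Pi_A$ is a non-degenerate quadric projected from the radical of its bilinear form. Thus $\Pi_\FF$ is the symplectic polar space and $\Pi$ is the parabolic quadric. The two coincide when $\FF$ is perfect. In the coordinates of any symplectic basis of vectors of $\Pi$ we have $q\equiv\sum x_iy_i\pmod E$. We call a vector \emph{rational} if it is defined over $\FF_2$; rational points belong to $\Pi$.

In both models the rank is $n=\lfloor N/2\rfloor$, and $k<n$ means $N\ge2k+\rho$. The \emph{small cases} are (U), and (S) with $\FF=\FF_2$. We abbreviate $\Gamma_k(V(J))$ to $\Gamma_k(J)$.

A \emph{hyperbolic line} is the span of two non-orthogonal points of $\Pi$. It contains at least three points of $\Pi$, and exactly three in the small cases. For $p\in\Pi$, the \emph{transvections} $t_p(c)\colon v\mapsto v+c\beta(v,p)p$ preserve $\Pi$, where $c=1$ in case (U) and $c\in E$ in case (S). We write $t_p=t_p(1)$.

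The weight of a vector is its number of non-zero coordinates. A \emph{root} is a point of $\Pi$ of weight $2$, such as $(ij)=u_i+u_j$. An \emph{$l$-matching} is the span of $l$ roots with disjoint supports. If $I_M$ is the set of coordinates not used by a matching $M$, then $M^\perp/M\cong V(I_M)$.

For $K\sbe I$ with $|K|=\rho$, the space $H_K=V(K)$ is a hyperbolic line containing three roots. In case (U) we have $H_K^\perp=V(I\setminus K)$. In case (S) we identify $H_K^\perp$ with $V((I\setminus K)\cup\{*\})$, where $u_*=\sum_{i\in K}u_i$.

\begin{lemma}\label{lem:polar}
\begin{itemize}
\item[(a)] If $H,H'$ are orthogonal hyperbolic lines, then any $\rho$ points of $H$ and two points of $H'$ generate all points of $H\perp H'$.
\item[(b)] If $V=H\perp W$ with $H$ a hyperbolic line and $n\ge2$, then any two points of $H$ and the points of $W$ generate $\Pi$.
\item[(c)] If $N=\rho+2$, then the roots on $\{1,\dots,\rho\}$ together with $(\rho,\rho+1)$ and $(\rho+1,\rho+2)$ generate $\Pi$.
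\item[(d)] If $N\ge\rho+2$, then the roots generate $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\dim V=4$. In case (U) the four vertices of a quadrangle generate $\Pi$ \cite[Lemma 2.2]{BC}. In case (S) they generate a grid $x_1y_1+x_2y_2=0$. This is a hyperplane of $\Pi$ with at most two points on any hyperbolic line. By (H), in both cases a quadrangle and $\rho$ points of a hyperbolic line generate $\Pi$. This proves (a). Part (b) follows, since every point lies in $H\perp H'$ for some hyperbolic line $H'\le W$.

For (c), let $P,Q$ be roots on $\{1,\dots,\rho\}$, and put $x=(\rho,\rho+1)$ and $y=(\rho+1,\rho+2)$. The points collinear with $x$ on the lines $Py$ and $Qy$ form a quadrangle with $x$ and $y$.

For (d), use (c) and induction, applying (b) to $H_K$ with $K=\{1,\dots,\rho\}$. In case (U) with $N\le3$ all points are roots. In case (S) the extra roots $(*a)=(12)+(3a)$ of $H_K^\perp$ lie on lines joining roots of $V$.
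\end{proof}

\begin{lemma}\label{lem:fischer}
In a small case, let $\Phi$ be a set of points such that $t_xy\in\Phi$ for all $x,y\in\Phi$. If $\Phi$ contains all roots and a point of weight $4$, then $\Phi=\Pi$.
\end{lemma}
\begin{proof}
The transvections in roots generate the monomial matrices of determinant $1$, which are transitive on the points of weight $4$. Let $z$ have weight at least $6$. In case (U) we may rescale coordinates so that $z=(1,1,1,1,\dots)$, and we take $x=(1,1,\omega,\omega^2,0,\dots,0)$. In case (S) we take $x$ of weight $4$ with three coordinates in the support of $z$, which is possible as $N$ is odd. In both cases $t_xz=z+x$ has smaller weight, and induction applies.
\end{proof}

\section{Embeddings}\label{sec:emb}

A \emph{$k$-form} on a polar space is a function of $k$ vectors lying in a common singular subspace, whose restriction to each singular subspace is alternating and multilinear. For $k<n$, the zeros of a $k$-form are a subspace of $\Gamma_k$. Hence
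\begin{equation}\label{eq:lower}
\text{generating rank of }\Gamma_k\ \ge\ \text{dimension of the space of $k$-forms}.
\end{equation}
The Pl\"ucker coordinates are $k$-forms. So when this space has finite dimension, evaluation embeds $\Gamma_k$ in the projective space of its dual.

The product $\phi\wedge\psi$ is obtained by summing over all ways of dividing the arguments between $\phi$ and $\psi$. If $\phi$ has degree $a\ge2$, its divided power $\phi^{(j)}$ is the sum, over all partitions of $aj$ arguments into blocks of size $a$, of the product of the values of $\phi$ on the blocks. These are again forms: when two arguments are equal, the terms with both in one block vanish and the others cancel in pairs.

In case (S), choose an $E$-basis $b_1=1,b_2,\dots$ of $\FF$ and write
$$q(v)=\sum_s b_s\tau_s(v)^2.$$
Each $\tau_s$ is a $1$-form on $\Pi_\FF$, because $q$ is additive on totally isotropic subspaces. Fix a $(k-1)$-space $D$ of $\Pi$ with $k<n$, a hyperbolic pair $e,f$ of $\Pi$ in $D^\perp$, and a $(k-1)$-form $\phi$ on $\Pi_\FF$ with $\phi(D)\ne0$. Evaluation at the spaces $D+\gen{e+b_sf}$ shows that the forms $\tau_s\wedge\phi$, $s\ge2$, are independent. This proves the last assertion of Theorem~\ref{thm:S}. From now on $[\FF:E]=2^d$ is finite.

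\begin{lemma}\label{lem:matchforms}
If $N\ge2l+\rho$, there are $\binom Nl$ forms of degree $l$ whose restrictions to the $l$-matchings are linearly independent. In case (S) they are defined on $\Pi_\FF$.
\end{lemma}
\begin{proof}
In case (U), the span of the Pl\"ucker images of the matchings is invariant under all monomial matrices. The diagonal matrices act on the standard basis vectors of $\bigwedge^lV$ by distinct characters. So the span contains one of these vectors, and hence all.

In case (S), give $\hat V=V\oplus\bigoplus_s\FF\nu_s$ the quadratic form $q(v)+\sum b_sc_s^2$, where $c_s$ is the coefficient of $\nu_s$. Put $\hat v=v+\sum\tau_s(v)\nu_s$. The product $\hat x_1\cdots\hat x_l$ in the Clifford algebra is alternating and multilinear on each totally isotropic subspace of $V$. It suffices to show that the span $C_l$ of these products over the $l$-matchings has dimension at least $\binom Nl$.

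The three roots of $H_K$ satisfy $\hat p+\hat p'+\hat p''=\nu_1$, and $\nu_1^2=1$. Thus $C_l$ contains $\nu_1C_{l-1}\cong C_{l-1}$. The map taking the term of degree $l$ and projecting it to $\bigwedge^lV$ kills $\nu_1C_{l-1}$. Its image has dimension at least $\binom Nl-\binom N{l-1}$. Indeed, that is the number of sequences $j_1<\dots<j_l$ with $j_r\ge2r$ for all $r$. Each is the sequence of larger ends of a matching, whose image has leading term $u_{j_1}\wedge\dots\wedge u_{j_l}$. Induction on $l$ finishes the proof. (The spaces $\nu_1C_{l-1}$ correspond to the nucleus submodules of \cite{CP2}.)
\end{proof}

We next define a family $\Xi$ of further forms. In the small cases let
$$T(x,y,z)=\sum_ix_iy_iz_i,\qquad \Xi=\{T^{(j)}\mid j\ge0\}.$$
Since $T(x,x,z)=\beta(z,x)$, the function $T$ is a $3$-form.

In case (S) with $\FF\ne\FF_2$, write $\FF=E(a_1,\dots,a_d)$. Let $\partial_i$ be the derivation with $\partial_ia_j=\delta_{ij}$, applied to vectors coordinatewise, and put
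$$\Omega_i(v,w)=\beta(v,\partial_iw)+\sum_s\partial_i(b_s)\tau_s(v)\tau_s(w).$$
This is bilinear on totally isotropic subspaces, and it is alternating because $\beta(v,\partial_iv)=\partial_iq(v)$. On $\Pi$ the last sum vanishes. (That derivations enlarge the embedding for $k=2$ is the theme of \cite{Pa}.) Let $\Xi$ consist of the products $\Omega_1^{(\alpha_1)}\wedge\dots\wedge\Omega_d^{(\alpha_d)}$.

Let $\mu(m)$ be the number of members of $\Xi$ of degree $m$. Thus $\sum\mu(m)x^m$ is $(1-x^3)^{-1}$ in the small cases and $(1-x^2)^{-d}$ otherwise. Put
$$\gamma(N,k)=\sum_m\mu(m)\binom N{k-m}.$$

\begin{lemma}\label{lem:xi}
On $\Pi$, a member of $\Xi$ vanishes whenever one of its arguments is a root. If $N\ge2m+\rho$, the members of degree $m$ are linearly independent.
\end{lemma}
\begin{proof}
If $p=u_i+cu_j$ and $y,z\perp p$, then $T(p,y,z)=(\bar c^2+c)y_jz_j=0$. Also $\partial_i$ kills rational vectors. This gives the first assertion.

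For the second, we first find a $3j$-space on which $T^{(j)}\ne0$. By induction there is a $(3j-3)$-space $Z'$ in $W=V(\{5,\dots,N\})$ with $T^{(j-1)}(Z')\ne0$. Choose a hyperbolic pair $w,w'$ in $W\cap Z'^\perp$, and let $x=u_1+\dots+u_4$. On
$$Z=\gen{x,\ (12)+w,\ (13)+w'}+Z'$$
the only block containing $x$ on which $T\ne0$ consists of the three displayed vectors. Hence $T^{(j)}(Z)\ne0$.

In the remaining case take a rational symplectic basis $e_r,f_r$. Let $Z$ be the sum of the lines $\gen{e_{2r-1}+c_re_{2r},\ c_rf_{2r-1}+f_{2r}}$ for $r\le m/2$, where $a_i$ occurs $\alpha_i$ times among the $c_r$. Then $\Omega_i$ has the value $\partial_ic_r$ on the $r$-th line and vanishes between different lines. So the product with exponents $\alpha_i$ is the only member of degree $m$ that is non-zero on $Z$.
\end{proof}

In case (S), let $A_s$ be the $E$-span of $b_1,\dots,b_s$. Then $\Pi_{A_{s-1}}$ is the hyperplane $\tau_s=0$ of $\Pi_{A_s}$. Moreover,
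\begin{equation}\label{eq:outside}
\text{if $D\sbe\Pi_{A_{s-1}}$ is a $j$-space, $j<n$, then $D^\perp$ meets $\Pi_{A_s}\setminus\Pi_{A_{s-1}}$.}
\end{equation}
To see this, take $e+b_sf$ for a hyperbolic pair $e,f$ of $\Pi_{A_{s-1}}$ in $D^\perp$.

\begin{proposition}\label{prop:lower}
For $k<n$, the space of $k$-forms has dimension at least $\gamma(N,k)$ on $\Pi$, and at least $\gamma(2n+2^d,k)$ on $\Pi_\FF$.
\end{proposition}
\begin{proof}
Suppose $\sum_{\xi\in\Xi}\phi_\xi\wedge\xi=0$ on $\Pi$, where each $\phi_\xi$ is a combination of the forms of Lemma~\ref{lem:matchforms}. Let $m$ be the least degree of a $\xi$ with $\phi_\xi\ne0$. Evaluate at $M+Z$, where $M$ is a $(k-m)$-matching and $Z$ is an $m$-space of $V(I_M)$. Lemma~\ref{lem:xi} gives first $\sum_{\deg\xi=m}\phi_\xi(M)\xi(Z)=0$, and then $\phi_\xi(M)=0$ for all these $\xi$ and $M$. This contradiction proves the first bound.

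Now multiply these forms by products of distinct $\tau_2,\dots,\tau_s$. We claim that the resulting $k$-forms are independent on $\Pi_{A_s}$. Write a relation as $\psi_1+\tau_s\wedge\psi_2=0$, where $\psi_1,\psi_2$ do not involve $\tau_s$. Restricting to $\Pi_{A_{s-1}}$ shows by induction that $\psi_1$ is the trivial combination. Evaluating at $D+y$, with $y$ given by \eqref{eq:outside}, shows the same for $\psi_2$. For $s=2^d$ there are $\gamma(2n+2^d,k)$ such forms.
\end{proof}

\section{Extension results}\label{sec:ext}

In this section $k<n$, and $S$ is a subspace of the $k$-Grassmannian of $\Pi$. The first lemma is the inductive step of Blok and Cooperstein \cite[\S\S4--5]{BC}. We include a proof that covers our models.

\begin{lemma}\label{lem:BC}
Let $V=H\perp W$ with $H$ a hyperbolic line, and let $k\ge1$. Suppose that two points of $H$ are full and that $\Gamma_k(W)\sbe S$.
\begin{itemize}
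\item[(a)] Every $(k-1)$-space of $W$ is full.
\item[(b)] For $k\ge2$, a $(k-2)$-space $M$ of $W$ is full if and only if $M=X\cap W$ for some $X\in S$.
\item[(c)] For $k\ge2$, the full $(k-2)$-spaces of $W$ form a subspace $S'$ of $\Gamma_{k-2}(W)$.
\end{itemize}
Consequently $S=\Gamma_k$ if $k=1$ or $S'=\Gamma_{k-2}(W)$.
\end{lemma}
\begin{proof}
Part (a) is Lemma~\ref{lem:polar}(b), applied in a residue.

For (b) we may assume $k=2$ and $M=0$. By (a), $S$ contains all lines meeting $W$. Let $P,Q\in H$ be full, with $\beta(P,Q)=1$. The other lines are $\gen{P+w,Q+w'}$, where $w,w'$ are singular vectors of $W$ with $\beta(w,w')=1$. The lines on $P+w$ that meet $W$ are those in $P^\perp$, and they form a hyperplane of the residue of $P+w$. So if $\gen{P+w,Q+w'}\in S$, then $P+w$ is full by (H), and likewise $Q+w'$. We may therefore change $w$ or $w'$ at will, subject to $\beta(w,w')=1$. Two independent orthogonal singular vectors $w_1,w_2$ have a common partner $w'$, and the polar space of $W$ is connected. Hence one such line yields all.

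For (c), take a line of $\Gamma_{k-2}(W)$ inside a $(k-1)$-space $D$. Choose a hyperbolic line $H'\le W\cap D^\perp$ and a $2$-space $Y\le H\perp H'$ with $Y\cap W=0$. The map $M\mapsto M+Y$ takes our line to a line of $\Gamma_k$, and (b) applies.
\end{proof}

Note that for $k\ge3$ a point of $W$ that is full for $S$ is also full for $S'$.

\begin{lemma}\label{lem:many}
Let $H_1,\dots,H_t$ be pairwise orthogonal hyperbolic lines with $2t>k$. Suppose that $\Gamma_k(H_i^\perp)\sbe S$ for each $i$ and, if $k\ge1$, that each $H_i$ has two full points. Then $S=\Gamma_k$.
\end{lemma}
\begin{proof}
For $k=0$ this is trivial. Otherwise apply Lemma~\ref{lem:BC} to $H_1$ and $W=H_1^\perp$; we may assume $k\ge2$. Let $i>1$. The space $W\cap H_i^\perp$ has rank $n-2>k-2$, so each of its $(k-2)$-spaces is $X\cap W$ for some $X\in\Gamma_k(H_i^\perp)$. Thus $S'$ satisfies the hypotheses for $H_2,\dots,H_t$, and induction applies.
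\end{proof}

\begin{proposition}\label{prop:perp}
If all roots are full and $\Gamma_k(H_K^\perp)\sbe S$ for one set $K$ of size $\rho$, then $S=\Gamma_k$.
\end{proposition}
\begin{proof}
We may assume $k\ge1$. Let $K'$ differ from $K$ in one element, so that $\dim(H_K+H_{K'})=3$. Every $k$-space orthogonal to $H_{K'}$ contains a $(k-1)$-space orthogonal to $H_K$, which is full by Lemma~\ref{lem:BC}(a). So the hypothesis holds for $K'$, and hence for every set of size $\rho$. There are $\lfloor k/2\rfloor+1$ disjoint such sets, and Lemma~\ref{lem:many} applies.
\end{proof}

\begin{proposition}\label{prop:orbit}
Let $k\ge1$ and let $\Sigma$ be a set of full points. Suppose that for all non-orthogonal $x,y\in\Sigma$ the space $\gen{x,y}^\perp$ contains $\lceil k/2\rceil$ pairwise orthogonal hyperbolic lines, each with three points in $\Sigma$. Let $G$ be the group generated by the transvections in points of $\Sigma$. Then all points of $G\Sigma$ are full.
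\end{proposition}
\begin{proof}
Let $x,y$ be as stated, with hyperbolic lines $H_i$, and let $z$ be a point of $\gen{x,y}$. Regard $S_z$ as a subspace of $\Gamma_{k-1}(\gen{x,y}^\perp)$. If a $(k-1)$-space $M$ is orthogonal to $x$, $y$ and $H_i$, then $S_M$ contains $x$, $y$ and three points of $H_i$. It therefore contains $z$, by Lemma~\ref{lem:polar}(a), so $M\in S_z$. By Lemma~\ref{lem:many}, $z$ is full.

Thus $t\Sigma$ consists of full points for each generator $t$ of $G$. If $g\Sigma$ consists of full points, the same argument shows that $gt\Sigma=(gtg^{-1})g\Sigma$ does too.
\end{proof}

\section{Generating sets}\label{sec:gen}

\subsection*{Matchings}
In this subsection we work in the small cases. When we speak of matchings on $I$, the set $I$ may have either parity.

Let $X$ be an $l$-matching and $p$ a root not orthogonal to it. Then $X_p=p+(X\cap p^\perp)$ and $t_pX$ are again matchings. Call a set $\cM$ of $l$-matchings \emph{stable} if $X,X_p\in\cM$ implies $t_pX\in\cM$. The next lemma is a version of the classical reduction to non-crossing matchings. In case (U) with $m=2l$ it is close to De Bruyn's result on the near polygon $\mathbb G_l$ \cite{DB}.

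\begin{lemma}\label{lem:stable}
Let $m\ge2l$. There is a set of $l$-matchings on $m$ coordinates that lies in no proper stable set. Its size is at most $\binom ml$ in case (U) and at most $\binom ml-\binom m{l-1}$ in case (S).
\end{lemma}
\begin{proof}
Let $c(s,m,l)$ be the number of matchings needed if all those having a root on $\{1,\dots,s\}$ are given. Then $c(s,m,0)=1$, $c(m,m,l)=0$ for $l\ge1$, and $c(0,m,l)=c(1,m,l)$ for $m\ge1$.

Let $l\ge1$ and $1\le s<m$, with $s\ge2$ in case (U). The matchings containing $(s,s+1)$ correspond to the $(l-1)$-matchings on the other coordinates, so $c(s-1,m-2,l-1)$ of them yield all of them. Our stable set is invariant under the transvections in the roots on $\{1,\dots,s\}$. These generate a group that is transitive on the roots joining $\{1,\dots,s\}$ to $s+1$. Hence
$$c(s,m,l)\le c(s+1,m,l)+c(s-1,m-2,l-1).$$
In case (U) with $s=1$ we treat two of the roots on $\{1,2\}$ in this way, and obtain $c(1,m,l)\le c(2,m,l)+2c(0,m-2,l-1)$.

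By induction on $m-s$ and Pascal's rule, for $s\ge1$ we find
$$c(s,m,l)\le\begin{cases}\binom{m-s}{l}+\binom{m-s}{l-s}&\text{in case (U)},\\[2pt] \binom{m-s}{l}-\binom{m-s}{l-s-1}&\text{in case (S)}.\end{cases}$$
Taking $s=1$ gives the lemma.
\end{proof}

Now let $|I|\ge2l+\rho$. Call a set $\cM$ of $l$-matchings on $I$ \emph{closed} if the following holds for every $J\sbe I$ of size $2l+\rho$: each matching in the subspace of $\Gamma_l(J)$ generated by $\cM\cap\Gamma_l(J)$ belongs to $\cM$.

\begin{lemma}\label{lem:pascal}
Let $l\ge1$, and let $\cM$ be closed and contain all matchings that avoid the coordinate $z$. Let $\cM^z$ be the set of $(l-1)$-matchings $D$ on $I\setminus\{z\}$ such that $D+p\in\cM$ for some root $p$ involving $z$ and disjoint from $D$. Then $D+p\in\cM$ for all such $D$ and all such roots, and $\cM^z$ is closed.
\end{lemma}
\begin{proof}
Given two such roots, apply Lemma~\ref{lem:polar}(c) to $\rho+2$ coordinates unused by $D$ that support both. This proves the first assertion. For the second, let $J\sbe I\setminus\{z\}$ have size $2(l-1)+\rho$, and choose $a\notin J\cup\{z\}$. The map $D\mapsto D+(az)$ takes lines of $\Gamma_{l-1}(J)$ to lines of $\Gamma_l(J\cup\{a,z\})$.
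\end{proof}

\begin{proposition}\label{prop:match}
If $|I|\ge2l+\rho$, there is a set $\cB(I,l)$ of at most $\binom{|I|}{l}$ $l$-matchings on $I$ that lies in no proper closed set.
\end{proposition}
\begin{proof}
We use induction on $|I|$, and may assume $l\ge1$. If $|I|>2l+\rho$, fix $z\in I$. Take $\cB(I\setminus\{z\},l)$ together with one matching $D+(az)$ for each $D\in\cB(I\setminus\{z\},l-1)$. These suffice by Lemma~\ref{lem:pascal}.

Let $|I|=2l+\rho$. We choose matchings in four steps, and write $S$ for the subspace of $\Gamma_l(I)$ that they generate. We must show that $S$ contains all matchings. Put $K=\{1,\dots,\rho\}$, $L=I\setminus K$, $H=H_K$ and $W=H^\perp$. Matchings of $W$ are taken on $L$ in case (U), and on $L\cup\{*\}$ in case (S).

\emph{Step 1.} Fix $\rho$ roots $P$ of $H$. By induction, $\binom{2l+\rho-2}{l-1}$ matchings on each $P$ ensure that $S$ contains all matchings on $P$. These are the spaces $P+D$ with $D$ an $(l-1)$-matching of $W$.

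\emph{Step 2.} The $l$-matchings of $W$ in $S$ form a stable set. Indeed, let $X,X_p\in S$ and $D=X\cap p^\perp$. Then $D$ is a matching of $W$ or lies on a line of $\Gamma_{l-1}(W)$ through two matchings. So $S_D$ contains the $\rho$ points $P$, and Lemma~\ref{lem:polar}(a) gives $t_pX\in S$.

We add the set of Lemma~\ref{lem:stable} for $W$, so that $S$ contains all $l$-matchings of $W$. In case (S), a member $D+(*a)$ is replaced by the matching $D+(3a)$ of $V$. This is harmless, as the two lie on a line with $D+(12)\in S$. By Lemma~\ref{lem:polar}(a), all $(l-1)$-matchings of $W$ are now full. For $l=1$ we are done.

\emph{Step 3.} Let $M$ be an $(l-2)$-matching on $L$, and write $M^\perp/M=H\perp W'$. All $2$-spaces of $W'$ are matchings (there are $27$ in case (U) and $15$ in case (S)). The points $P$ are full for $S_M$, by Step 1 and Lemma~\ref{lem:polar}(d). So Lemma~\ref{lem:BC}(b) applies to $S_M$, and $M$ is full if and only if $M=X\cap W$ for some $X\in S$.

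The full $(l-2)$-matchings on $L$ form a closed set. Indeed, let $J\sbe L$ have size $2(l-2)+\rho$. Then $H'=W\cap V(J)^\perp$ is a hyperbolic line. Choose a $2$-space $Y\le H\perp H'$ with $Y\cap W=0$. A matching $M$ on $J$ is full exactly when $M+Y\in S$, and this condition defines a subspace of $\Gamma_{l-2}(J)$.

We add one matching $M+(1a)+(2b)$, with $a,b\in L$, for each $M\in\cB(L,l-2)$. Then $S$ contains every matching with at least $l-2$ roots on $L$. In case (U) there are no others, and we have used at most
$$2\binom{2l}{l-1}+\binom{2l}{l}+\binom{2l}{l-2}=\binom{2l+2}{l}$$
matchings.

\emph{Step 4.} In case (S) with $l\ge3$, let $\cM$ be the set of matchings in $S$. By Step 3 we may apply Lemma~\ref{lem:pascal} successively with $z=3,2,1$. This gives a closed set $((\cM^3)^2)^1$ of $(l-3)$-matchings on $L$. Adding one matching $D+(1a)+(2b)+(3c)$ for each $D\in\cB(L,l-3)$ makes it the set of all of them, and then $\cM$ contains all matchings. The total in case (S) is at most
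$$3\binom{2l+1}{l-1}+\binom{2l+1}{l}-\binom{2l+1}{l-1}+\binom{2l}{l-2}+\binom{2l}{l-3}=\binom{2l+3}{l}.\qedhere$$
\end{proof}

\subsection*{The remaining generators}
We return to arbitrary $\FF$ in case (S).

\begin{proposition}\label{prop:left}
If $N\ge2k+\rho$, there is a set $\cZ(I,k)$ of at most $\mu(k)$ points of $\Gamma_k$ with the following property. A subspace $S$ that contains $\cZ(I,k)$, and for which all roots are full, equals $\Gamma_k$.
\end{proposition}
\begin{proof}
For $k=0$ take $\{0\}$. For $k=1$ take the empty set, by Lemma~\ref{lem:polar}(d). Let $k\ge2$ and $t=\lceil k/2\rceil$. Two non-orthogonal roots involve at most three coordinates, and $N-3\ge\rho t$. So the set of roots satisfies the hypothesis of Proposition~\ref{prop:orbit}.

\emph{The small cases.} Let $x=u_1+\dots+u_4$. Then $x^\perp/x=H\perp W$, where $H=\gen{(12),(13)}$ and $W=V(\{5,\dots,N\})$. The points of $H$ are full for $S_x$. Also $\Gamma_{k-1}(W)\sbe S_x$, since $M+x$ lies on the line through $M+(12)$ and $M+(34)$. Apply Lemma~\ref{lem:BC} to $S_x$. If $k=2$, then $x$ is full. If $k\ge3$, all roots of $W$ are full for $(S_x)'\sbe\Gamma_{k-3}(W)$. By induction, $\mu(k-3)=\mu(k)$ points make $x$ full.

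The roots together with $x$ still satisfy the hypothesis of Proposition~\ref{prop:orbit}. Indeed, let $p$ be a root not orthogonal to $x$. If $p$ has one coordinate in the support of $x$, the other three coordinates of $x$ provide one hyperbolic line, and $N-5\ge\rho(t-1)$. Otherwise we are in case (U), $p$ is supported on $\{1,\dots,4\}$, and $N-4\ge2t$. By Proposition~\ref{prop:orbit} and Lemma~\ref{lem:fischer}, all points are full.

\emph{Case (S) with $\FF\ne\FF_2$.} Choose $c\in E\setminus\FF_2$. In the sequence
\begin{gather*}
(1,1,1,1,0),\quad(1,1,1,1+c,c),\quad(1,1,c,0,c),\\
(1,1+c,0,0,c),\quad(c,0,0,0,c)
\end{gather*}
each vector is the image of the previous one under a transvection in a root. So Proposition~\ref{prop:orbit} and Lemma~\ref{lem:fischer} show that all rational points are full.

Fix a rational symplectic basis $e_j,f_j$. Let $\Sigma_i$ consist of the rational points and the points $e_1+a_je_2$ with $j\le i$. Two non-orthogonal points of $\Sigma_i$ lie in a non-degenerate rational subspace of dimension $4$, and $n-2\ge t$. So Proposition~\ref{prop:orbit} applies whenever the points of $\Sigma_i$ are full. Its group contains $\Sp_{2n}(\FF_2)$. Hence $v+a_jw$ is then full for all $j\le i$ and all independent orthogonal rational vectors $v,w$.

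Let $\mu_i(k)$ be the number of points needed when the points of $\Sigma_i$ are full, so that $\mu_i(0)=1$ and $\mu_i(1)=0$. We claim that for $k\ge2$,
\begin{equation}\label{eq:mu}
\mu_i(k)\le\mu_{i+1}(k)+\mu_i(k-2)\quad(i<d),\qquad\mu_d(k)=0.
\end{equation}
It follows that $\mu_i(k)$ is at most the coefficient of $x^k$ in $(1-x^2)^{i-d}$, and $i=0$ gives the proposition.

For the inequality let $a=a_{i+1}$ and $z=e_1+ae_2$. Then $z^\perp/z=\gen{P,Q}\perp W$, where $P=e_2$, $Q=af_1+f_2$ and $W=\gen{e_j,f_j\mid j\ge3}$. The point $P$ is full for $S_z$. The residue of $\gen{z,Q}$ is $\Gamma_{k-2}(W)$ and inherits our hypothesis, so $\mu_i(k-2)$ points make $Q$ full for $S_z$. As before, $\Gamma_{k-1}(W)\sbe S_z$, and Lemma~\ref{lem:BC} applies to $S_z$. If $k=2$, then $z$ is full. If $k\ge3$, let $M\le W$ be a $(k-3)$-space orthogonal to $e_j$ and $f_j$, where $j\ge3$. The $k$-space $M+\gen{z,P+e_j,Q+f_j}$ contains the full point $e_2+e_j$, so $M\in(S_z)'$. Lemma~\ref{lem:many}, applied to $(S_z)'$ and the lines $\gen{e_j,f_j}$, shows that $z$ is full.

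Finally let $G$ be the group of Proposition~\ref{prop:orbit} for $\Sigma_d$. For independent orthogonal rational $v,w$ define
$$s_{v,w}(\lambda)\colon x\mapsto x+\lambda\beta(x,v)w+\lambda\beta(x,w)v,$$
and let $\Lambda$ be the additive group of those $\lambda$ for which all $s_{v,w}(\lambda)$ lie in $G$. For $c\in E$ we have $t_{v+\lambda w}(c)\,t_v(c)\,t_w(c\lambda^2)=s_{v,w}(c\lambda)$. So $\Lambda$ contains $E$ and all $a_j$. The maps $s_{e_i,f_j}(\lambda)$, $i\ne j$, are the elementary matrices of the subgroup $\SL_n(\FF)$ stabilizing $\gen{e_1,\dots,e_n}$ and $\gen{f_1,\dots,f_n}$. As $n\ge3$, their commutators show that $\Lambda$ is a ring. Hence $\Lambda=\FF$.

Now $\SL_n(\FF)$ moves any point of $\Pi$ to $e_1$ or to a point $f_1+\sum x_je_j$, where $x_1\in E$. The maps $s_{e_1,e_j}(x_j)$, $j>1$, and $t_{e_1}(x_1)$ move the latter to $f_1$. So all points are full, which completes \eqref{eq:mu}.
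\end{proof}

\begin{proposition}\label{prop:upper}
For $k<n$, the $k$-Grassmannian of $\Pi$ is generated by
$$\{M+Z\mid 0\le l\le k,\ M\in\cB(I,l),\ Z\in\cZ(I_M,k-l)\},$$
a set of at most $\gamma(N,k)$ points.
\end{proposition}
\begin{proof}
Let $S$ be the subspace generated. We show by downward induction on $l$ that all $l$-matchings are full; the case $l=0$ is the assertion. By induction, all roots are full for $S_M$ whenever $M$ is an $l$-matching with $l<k$. Thus the members of $\cB(I,l)$ are full, by Proposition~\ref{prop:left}. By Proposition~\ref{prop:match}, it remains to see that the full $l$-matchings form a closed set.

Let $|J|=2l+\rho$, and let $M$ be a matching in the subspace of $\Gamma_l(J)$ generated by full matchings. For each $(k-l)$-space $Z\le V(J)^\perp$, the condition $M'+Z\in S$ on $M'$ defines a subspace of $\Gamma_l(J)$. Hence $M+Z\in S$. In $M^\perp/M=V(I_M)$ the image of $V(J)^\perp$ is $H_K^\perp$, where $K=J\cap I_M$. So $M$ is full by Proposition~\ref{prop:perp}.
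\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(a) and Theorem~\ref{thm:S}(a),(c)]
By \eqref{eq:lower} and Propositions~\ref{prop:lower} and~\ref{prop:upper}, the $k$-Grassmannian of $\Pi$ has generating rank $\gamma(N,k)$. This settles everything except imperfect fields, for which we pass from $\Pi$ to $\Pi_\FF$ one hyperplane at a time, as in \cite{CGP}.

Let $g(s,k)$ be the generating rank for $\Pi_{A_s}$. Suppose that a subspace contains all $k$-spaces of $\Pi_{A_{s-1}}$. By (H), a $(k-1)$-space $D$ of $\Pi_{A_{s-1}}$ is full as soon as the subspace contains one $D+y$ with $y\notin\Pi_{A_{s-1}}$. By \eqref{eq:outside}, one $y$ serves for all members of a line of such spaces $D$, so the full ones form a subspace. Every $k$-space of $\Pi_{A_s}$ contains such a $D$. Hence
$$g(s,k)\le g(s-1,k)+g(s-1,k-1),$$
and so $g(s,k)\le\gamma(2n+s,k)$. For $s=2^d$ this is the lower bound of Proposition~\ref{prop:lower}.
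\end{proof}

\section{The dual polar spaces}\label{sec:dual}

Now let $k=n$ and $\dim V=2n$, in one of the small cases. The geometry $\Gamma_n$ has an embedding of dimension $(4^n+2)/3$ in case (U) \cite{Li2}, and of dimension $(2^n+1)(2^{n-1}+1)/3$ in case (S) \cite{Li1,BB}. These lower bounds go back to Brouwer. We construct generating sets of the same sizes.

Write $V=H\perp V(I)$, where $H=\gen{P,Q}$ is a hyperbolic line with $\beta(P,Q)=1$. Thus $|I|=2n-2$ in case (U) and $|I|=2n-1$ in case (S). Roots and matchings are taken on $I$.

Let $S$ be a subspace of $\Gamma_n$, and let $x,y$ be non-orthogonal full points. An $n$-space $X$ on $t_xy$ lies on a line with $(X\cap x^\perp)+x$ and $(X\cap x^\perp)+y$. Hence $t_xy$ is full. Applying this in residues, we see that the full $l$-matchings form a stable set.

Define $\kappa(1)=1$. For $n\ge2$ let $\kappa(n)=2$ in case (U), and let
$$\kappa(n)=\#\{i\mid1\le i\le n,\ i\equiv0\text{ or }1\!\!\pmod4\}$$
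in case (S).

\begin{lemma}\label{lem:spider}
There is a set of at most $\kappa(n)$ points of $\Gamma_n$ with the following property. A subspace that contains it, and for which $P$ and all roots are full, equals $\Gamma_n$.
\end{lemma}
\begin{proof}
For $n=1$ the geometry is a line containing the point $P$, and one more point suffices. In case (U) with $n=2$ it is the quadric $Q^-(5,2)$, and the $2$-spaces containing a root form a grid $Q^+(3,2)$. In the chain $Q^+(3,2)\subset Q(4,2)\subset Q^-(5,2)$ each term is a hyperplane of the next, so two points suffice by (H).

In the other cases let $y=(12)+Q$. Then
$$y^\perp/y=H'\perp V(I\setminus\{1,2\}),$$
where $H'$ is a hyperbolic line containing the full point $(12)$. So the residue of $y$ satisfies our hypothesis, and $\kappa(n-1)$ points make $y$ full. Using the transvections in the roots and in $P$, we see that $p+Q$ and $p+P+Q$ are full for every vector $p$ that spans a root.

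\emph{Case (U), $n\ge3$.} Here $|I|\ge4$. The point $v=u_1+u_3+\omega(P+Q)$ is full, and so is
$$t_yv=v+\omega^2y=\omega u_1+\omega^2u_2+u_3+a,\qquad a=\omega P+Q.$$
Applying monomial matrices of determinant $1$, we find that $a+w$ is full for every $w\in V(I)$ of weight $3$. The vectors $a+u_1+u_2+u_3$ and $a+\omega u_1+\omega u_2+u_4$ have inner product $1$, so their sum is full. It lies in $V(I)$ and has weight $4$. By Lemma~\ref{lem:fischer}, all points of $V(I)$ are full. Every $n$-space meets $V(I)$, so no further point is needed.

\emph{Case (S).} On $V(I)$, $q(w)$ is half the weight of $w$, modulo $2$. Extend $q$ to a quadratic form on $V$ polarizing to $\beta$, with $q(P)=1$ and $q(Q)=0$. We claim that every $z=w+h$, with $w\in V(I)$, $h\in H$ and $q(z)=1$, is full.

This is known if $w$ has weight at most $2$, so assume the weight is at least $4$. If $h\ne0$, choose a root $p$ in the support of $w$. One of the full points $p+Q$ and $p+P+Q$ is not orthogonal to $z$, and its transvection lowers the weight of $w$. In particular, $w'+P$ is full for every $w'$ of weight $4$. If $h=0$, choose such a $w'$ with three coordinates in the support of $w$. Then $t_{w'+P}$ lowers the weight. The claim follows by induction.

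It remains to consider the $n$-spaces on which $q$ vanishes. The form $q$ is hyperbolic on $H$, and $\sum_{w\in V(I)}(-1)^{q(w)}$ is the real part of $(1+\sqrt{-1})^{2n-1}$. So such $n$-spaces exist exactly when $n\equiv0$ or $1\pmod4$. They are the maximal subspaces of a hyperbolic quadric, and they form a connected graph under collinearity. The third point on a line joining two of them contains a vector with $q=1$, and hence lies in the subspace. So one of them yields all.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:U}(b) and~\ref{thm:S}(b)]
Let $g(n)$ be the generating rank of $\Gamma_n$, so that $g(1)=2$. For $n\ge2$, first use $g(n-1)$ points to make $P$ full. Next we make all $l$-matchings full, for $l=n-1,\dots,0$ in turn. At stage $l$, the residue of each $l$-matching satisfies the hypothesis of Lemma~\ref{lem:spider} in rank $n-l$. By stability, it suffices to spend $\kappa(n-l)$ points on each matching in the set of Lemma~\ref{lem:stable}. After stage $0$ we have all of $\Gamma_n$.

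In case (U) this gives
$$g(n)-g(n-1)\le\binom{2n-2}{n-1}+2\sum_{l<n-1}\binom{2n-2}{l}=4^{n-1}.$$
Hence $g(n)\le(4^n+2)/3$.

In case (S), summation by parts and the symmetry $l\mapsto2n-1-l$ give
\begin{align*}
g(n)-g(n-1)&\le\sum_{l<n}\left[\binom{2n-1}{l}-\binom{2n-1}{l-1}\right]\kappa(n-l)\\
&=\sum_{\substack{l<n\\ n-l\equiv0,1\ (4)}}\binom{2n-1}{l}
=\frac12\sum_{l\equiv n\ (4)}\binom{2n}{l}=2^{2n-3}+2^{n-2}.
\end{align*}
Hence $g(n)\le(2^n+1)(2^{n-1}+1)/3$. In both cases the upper bound equals the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} R.~J. Blok, The generating rank of the symplectic Grassmannians: hyperbolic and isotropic geometry, European J. Combin. 28 (2007) 1368--1394.

\bibitem{BC} R.~J. Blok, B.~N. Cooperstein, The generating rank of the unitary and symplectic Grassmannians, arXiv:1010.0205.

\bibitem{BP} R.~J. Blok, A.~Pasini, Point-line geometries with a generating set that depends on the underlying field, in: Finite Geometries, Kluwer, Dordrecht, 2001, pp. 1--25.

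\bibitem{BB} A.~Blokhuis, A.~E. Brouwer, The universal embedding dimension of the binary symplectic dual polar space, Discrete Math. 264 (2003) 3--11.

\bibitem{CGP} I.~Cardinali, L.~Giuzzi, A.~Pasini, The generating rank of a polar Grassmannian, arXiv:1906.10560.

\bibitem{CP1} I.~Cardinali, A.~Pasini, Grassmann and Weyl embeddings of orthogonal Grassmannians, J. Algebraic Combin. 38 (2013) 863--888.

\bibitem{CP2} I.~Cardinali, A.~Pasini, On certain submodules of Weyl modules for $\mathrm{SO}(2n+1,\FF)$ with $\mathrm{char}(\FF)=2$, arXiv:1305.4474.

\bibitem{CS} A.~M. Cohen, E.~E. Shult, Affine polar spaces, Geom. Dedicata 35 (1990) 43--76.

\bibitem{Co97} B.~N. Cooperstein, On the generation of dual polar spaces of symplectic type over GF(2), European J. Combin. 18 (1997) 741--749.

\bibitem{Co98} B.~N. Cooperstein, Generating long root subgroup geometries of classical groups over finite prime fields, Bull. Belg. Math. Soc. 5 (1998) 531--548.

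\bibitem{Co01} B.~N. Cooperstein, On the generation of some embeddable GF(2) geometries, J. Algebraic Combin. 13 (2001) 15--28.

\bibitem{DB} B.~De~Bruyn, The universal embedding of the near polygon $\mathbb G_n$, Electron. J. Combin. 14 (2007) R39.

\bibitem{DP} B.~De~Bruyn, A.~Pasini, Generating symplectic and Hermitian dual polar spaces over arbitrary fields nonisomorphic to $\FF_2$, Electron. J. Combin. 14 (2007) R54.

\bibitem{KS} A.~Kasikova, E.~E. Shult, Absolute embeddings of point-line geometries, J. Algebra 238 (2001) 265--291.

\bibitem{Li1} P.~Li, On the universal embedding of the $\Sp_{2n}(2)$ dual polar space, J. Combin. Theory Ser. A 94 (2001) 100--117.

\bibitem{Li2} P.~Li, On the universal embedding of the $U_{2n}(2)$ dual polar space, J. Combin. Theory Ser. A 98 (2002) 235--252.

\bibitem{Pa} A.~Pasini, Absolutely universal projective embeddings of long-root geometries of orthogonal type, arXiv:2610.33384.

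\end{thebibliography}
\end{document}
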